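# One interferer at a time: a short proof of the user scaling law for opportunistic downlink interference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Shin, Jung, Suh and Paulraj showed that opportunistic downlink interference alignment (ODIA) achieves $KS$ degrees of freedom when the number of users per cell grows faster than $\mathsf{SNR}^{(K-1)S-L+1}$. Their proof combines an expansion for the smallest eigenvalue of a Wishart matrix with a binomial tail estimate. We replace both by one short induction on the number of interfering streams. Its only quantitative input is that the minimum of $m$ independent unit exponentials has mean $1/m$. The proof is self-contained and gives an explicit bound on the rate loss for every SNR and every number of users. A separate argument shows that the exponent is sharp for this scheme.

## 1. The theorem

We use the model of [1]. There are $K\ge2$ cells. Each has a base station with $M$ antennas and $N$ users with $L$ antennas each. Each base station serves $S\le\min(M,N)$ users. As in [1], assume $L\le (K-1)S$, and put

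$$\tau=(K-1)S-L+1\ge 1 .$$

The parameters $K,M,L,S$ are fixed. We write $\rho$ for the SNR and use natural logarithms. A matrix is *standard Gaussian* if its entries are independent $\mathcal{CN}(0,1)$ variables.

The channels $H_k^{ij}\in\mathbb C^{L\times M}$, from base station $k$ to user $j$ of cell $i$, are independent and standard Gaussian. Base station $k$ has a reference matrix $P_k\in\mathbb C^{M\times S}$ with orthonormal columns, chosen independently of the channels. Put $W_k^{ij}=H_k^{ij}P_k$. For a matrix $G$ with $L$ columns, write

$$\mu(G)=\min_{\|u\|=1}\|Gu\|^2 .$$

ODIA has three steps.

1. **Receive filters.** User $j$ of cell $i$ stacks the matrices $(W_k^{ij})^*$, $k\ne i$, into a $(K-1)S\times L$ matrix $G_{ij}$. It reports the metric $\eta_{ij}=\mu(G_{ij})$ and uses a minimizing unit vector $u_{ij}$ as its receive filter.
2. **Scheduling.** Each base station serves its $S$ users of smallest metric. We relabel them $1,\dots,S$.
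3. **Zero-forcing.** Let $F_i$ be the $S\times S$ matrix with rows $u_{ij}^*W_i^{ij}$. Let $v_{ij}$ be the $j$-th column of $F_i^{-1}$, scaled to unit length. The $j$-th stream is sent along $P_iv_{ij}$ with power $1/S$.

All minimizers are chosen by fixed measurable rules that use only the matrices being compared. A served user has rate

$$R_{ij}=\log\Big(1+\frac{\gamma_{ij}}{S/\rho+J_{ij}}\Big),$$

where

$$\gamma_{ij}=|u_{ij}^*W_i^{ij}v_{ij}|^2,\qquad J_{ij}=\sum_{k\ne i}\sum_{s=1}^S|u_{ij}^*W_k^{ij}v_{ks}|^2 .$$

The condition $\|v_{ij}\|=1$ is the per-stream power constraint of [1]. It gives $\gamma_{ij}=1/[(F_iF_i^*)^{-1}]_{jj}$, as in the proof of Lemma 5 there.

Summing over the $KS$ served users, define the sum rate and its interference-free counterpart:

$$R=\sum_{i,j}R_{ij},\qquad R^0=\sum_{i,j}\log(1+\rho\gamma_{ij}/S).$$

**Theorem 1** (user scaling law, [1, Theorem 1]). *If $\rho\to\infty$ and $N/\rho^\tau\to\infty$, then ODIA achieves $KS$ degrees of freedom with high probability. That is, $R/\log\rho\to KS$ in probability.*

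## 2. Previous proofs and what is new

The proof in [1] follows the uplink argument of [2]. It starts from the expansion
$$\Pr(\eta\le x)=c_0x^\tau+o(x^\tau),\qquad x\to0,$$
for the metric of a single user [2, Lemma 1]. This is a result on Wishart eigenvalue distributions; see [5, Theorem 4]. The proof then estimates a binomial sum to control the $S$-th smallest metric.

There are also proofs for related random-beamforming schemes, whose exponent is $KS-L$. Nguyen, Zhang and Hui [4] work from exact SINR distributions.

The most elementary argument I know is that of Lee, Choi and Rao [3, Lemmas 2–4]. They normalize the interfering vectors and introduce a min–max alignment measure. They bound its distribution function by nulling $L-1$ vectors and using the area of a spherical cap. They then integrate the tail of the minimum over users, and estimate the resulting beta function.

Each of these arguments first estimates a distribution for one user and then analyzes an order statistic. **The proof below needs neither step.**

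| Argument | Estimate for one user | Passage to the best users |
|---|---|---|
| [1], [2] | Wishart eigenvalue expansion | Binomial tail asymptotics |
| [3], related scheme | Alignment measure and spherical caps | Tail integral, beta and gamma functions |
| This paper | None | Induction, with each step adding $1/m$ |

The new ingredient is the induction in Lemma 2. For every $N\ge S$ and $\rho>0$, it gives

$$\mathbb E\,|R^0-R|\le KS\log\Big(1+\frac{\tau\rho}{m}\Big),\qquad m=\big\lfloor (N/S)^{1/\tau}\big\rfloor. \tag{1}$$

It also gives Theorem 1 with convergence in $L^1$, so the theorem holds for the ergodic rate as well.

The other ideas are known. Nulling $L-1$ interferers, which is our base case, appears in [3]. Selecting users in stages by independent criteria is a familiar device; as I recall, [3] uses one stage for signal strength and one for interference. Bounding a rate loss by Jensen's inequality is standard; see Jindal [6].

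Section 3 is the complete proof. Sections 4 and 5 are supplements and are not needed for it.

## 3. The proof

We use two elementary facts.

**(A)** If $X$ is standard Gaussian and $Q$ is a fixed matrix with orthonormal columns, then $XQ$ and $Q^*X$ are standard Gaussian whenever they are defined. In particular, for a standard Gaussian row $g$ and a fixed unit vector $u$, the variable $|gu|^2$ is exponential with mean 1.

**(B)** The minimum of $m$ independent such exponentials exceeds $x$ with probability $e^{-mx}$. Hence it has mean $1/m$.

The idea is that a receive filter removes $L-1$ interfering streams. Each further stream can be reduced to mean power $1/m$ by having $m$ times as many users.

**Lemma 2.** *Let $m\ge1$ and $t\ge0$ be integers. Among $m^t$ independent standard Gaussian matrices of size $(L-1+t)\times L$, the smallest value of $\mu$ has mean at most $t/m$.*

*Proof.* We use induction on $t$. For $t=0$, the matrix has fewer rows than columns, so $\mu=0$.

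For $t\ge1$, hide the last row of every matrix, and split the matrices into $m$ groups of size $m^{t-1}$. In group $b$, choose the matrix whose visible part has the smallest $\mu$. Call this value $A_b$, and let $u_b$ be a unit vector attaining it. By induction, $\mathbb EA_b\le(t-1)/m$.

Now reveal the last row $g_b$ of each chosen matrix, and put $B_b=|g_bu_b|^2$. Testing with $u_b$ shows that the full matrix has $\mu\le A_b+B_b$.

Given the visible parts, $B_1,\dots,B_m$ are independent unit exponentials, by (A). The index $\beta$ of the smallest one is therefore uniform and independent of $(A_1,\dots,A_m)$. By (B),

$$\mathbb E(A_\beta+B_\beta)\le\frac{t-1}{m}+\frac1m=\frac tm. \qquad\blacksquare$$

**Proof of Theorem 1.** Conditioning on the $P_k$ and using (A) shows that, before scheduling, all the $W_k^{ij}$ are independent and standard Gaussian.

*Interference.* Let $m$ be as in (1). Each $G_{ij}$ has $L-1+\tau$ rows, and each cell contains $S$ disjoint groups of $m^\tau$ users. The sum of the $S$ smallest metrics in the cell is at most the sum of the $S$ group minima. Lemma 2 therefore gives

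$$\mathbb E\sum_{j=1}^S\eta_{ij}\le \frac{S\tau}{m}. \tag{2}$$

The $v_{ks}$ are unit vectors, so Cauchy–Schwarz gives $J_{ij}\le S\eta_{ij}$. Since $1+\frac a{1+b}\ge\frac{1+a}{1+b}$ for $a,b\ge0$,

$$0\le R^0-R\le\sum_{i,j}\log(1+\rho\eta_{ij}).$$

Jensen's inequality and (2) now give (1).

*Signal.* Condition on all the cross-links $W_k^{ij}$, $k\ne i$. This fixes the served users and their filters, and does not change the law of the direct links. By (A), the matrices $F_1,\dots,F_K$ are independent and standard Gaussian. In particular, they are almost surely invertible.

The vector $v_{ij}$ is determined up to phase by the rows of $F_i$ other than the $j$-th. By (A) again, $\gamma_{ij}$ is a unit exponential. For $\rho\ge1$,

$$\log(\gamma_{ij}/S)\le\log(1+\rho\gamma_{ij}/S)-\log\rho\le\log(1+\gamma_{ij}).$$

Both ends are integrable, and their laws do not depend on $N$ or $\rho$. Hence $\mathbb E|R^0-KS\log\rho|\le C$, where $C$ depends only on $K$ and $S$.

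*Conclusion.* Combining this with (1), for all $\rho\ge1$ and $N\ge S$ we have

$$\mathbb E\,|R-KS\log\rho|\le C+KS\log(1+\tau\rho/m).$$

If $\rho\to\infty$ and $N/\rho^\tau\to\infty$, then $\rho/m\to0$. Dividing by $\log\rho$ shows that $R/\log\rho\to KS$ in $L^1$, and hence in probability. $\blacksquare$

The groups appear only in the analysis. The scheme is exactly that of [1].

## 4. The accompanying statements of [1]

The statements that accompany Theorem 1 in [1] also follow quickly. Theorems 3 and 4 of [1] concern modified schemes and are not treated here.

**Vanishing interference.** The sum-interference of [1] is $S\rho\sum_{i,j}\eta_{ij}$. By (2), its mean is at most $KS^2\tau\rho/m$, which tends to zero under the hypothesis of Theorem 1. Markov's inequality gives [1, Lemma 2].

**Decay in $N$.** By Jensen's inequality and (2), every served user satisfies
$$\mathbb E[1/\eta_{ij}]\ge \frac m{S\tau}.$$
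This is the $N^{1/\tau}$ bound that [1, Theorem 2] gives for ODIA, now with an explicit constant.

**Exponentially small failure probability.** Let $x>0$ and $q=\lceil2\tau/x\rceil$. By Lemma 2 and Markov's inequality, a group of $q^\tau$ users contains a user with metric at most $x$ with probability at least $1/2$.

Split each cell into $S$ parts, each containing $\lfloor N/(Sq^\tau)\rfloor$ disjoint groups of this size. If every part contains such a user, then every served user has metric at most $x$. Thus

$$\Pr(\text{some served user has }\eta_{ij}>x)\le KS\,2^{-\lfloor N/(Sq^\tau)\rfloor}.$$

For $x=\epsilon/\rho$ with $\epsilon>0$ fixed, this decays exponentially in $N/\rho^\tau$.

**Optimality for given $S$.** Consider any scheme in which each base station sends one stream to each of $S$ of its users, with total power at most 1. Even without interference, a stream with direct channel $H$ has rate at most $\log(1+\rho\|H\|_F^2)$.

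By a union bound, with probability at least $1-KLM/N$, all $KNLM$ direct-channel entries have squared modulus at most $2\log N$. On that event the sum rate is at most

$$KS\log(1+2\rho LM\log N).$$

So no such scheme exceeds $KS$ degrees of freedom when $N\to\infty$ and $\log\log N=o(\log\rho)$. This covers every polynomial scaling of $N$. Some growth restriction is needed for this comparison, because exponentially many users can raise the pre-log through power gain alone [3]. Theorem 1 itself needs no such restriction.

## 5. Sharpness

We finish by determining the sum rate of ODIA, up to a term bounded in probability, for every growth rate of $N$. Similar trade-offs between users and degrees of freedom are known for random beamforming [3], [4]. The column-distance bound used below is standard in random matrix theory; see [7].

**Theorem 3.** *Let $\rho\to\infty$, let $N=N(\rho)\ge S$ be arbitrary, and put $r=\min(\rho,N^{1/\tau})$.*

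1. *The difference $R-KS\log r$ is bounded in probability. In particular, ODIA achieves $KS$ degrees of freedom if and only if $\liminf \log N/\log\rho\ge\tau$.*
2. *The loss $R^0-R$ tends to zero in probability if and only if $N/\rho^\tau\to\infty$.*

*Proof.* Fix a served user $(i,j)$ and put $Z=N^{1/\tau}J_{ij}$. We first show that $Z$ and $1/Z$ are bounded in probability, uniformly in $N$.

For $Z$, this follows from $J_{ij}\le S\eta_{ij}$, inequality (2), and $m\ge\frac12(N/S)^{1/\tau}$.

For $1/Z$, let $G$ be standard Gaussian of size $(L-1+\tau)\times L$. Let $d_\ell$ be the distance from its $\ell$-th column to the span of the other columns. Every unit vector in $\mathbb C^L$ has a coordinate of squared modulus at least $1/L$, so
$$\mu(G)\ge\frac1L\min_\ell d_\ell^2 .$$
The other columns almost surely span a subspace of codimension $\tau$. Given these columns, (A) shows that $d_\ell^2$ is a sum of $\tau$ independent unit exponentials. Hence $\Pr(d_\ell^2\le y)\le y^\tau$. A union bound over the $L$ columns and all $N$ users of the cell gives

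$$\Pr\big(N^{1/\tau}\eta_{ij}\le x\big)\le L^{\tau+1}x^\tau. \tag{3}$$

Let $V_k=[v_{k1},\dots,v_{kS}]$ and $\lambda=\min_k\sigma_{\min}(V_k)^2$. Then $J_{ij}\ge\lambda\eta_{ij}$. The variable $\lambda$ is an almost surely positive function of $F_1,\dots,F_K$, whose joint law does not depend on $N$. Together with (3), this shows that $1/Z$ is bounded in probability.

*Part 1.* Take $\rho\ge1$, so that $r\ge1$. We have

$$R_{ij}-\log r=\log\Big(\frac1r+\frac{\gamma_{ij}}D\Big),\qquad D=S\,\frac r\rho+Z\,\frac r{N^{1/\tau}}.$$

The ratios $r/\rho$ and $r/N^{1/\tau}$ are at most 1, and one of them equals 1. So $\min(S,Z)\le D\le S+Z$, and

$$\log\frac{\gamma_{ij}}{S+Z}\le R_{ij}-\log r\le\log\Big(1+\frac{\gamma_{ij}}{\min(S,Z)}\Big).$$

Both ends are bounded in probability. Summing over the served users proves the first assertion. The second follows because $\log r/\log\rho\to1$ exactly when $\liminf\log N/\log\rho\ge\tau$.

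*Part 2.* Sufficiency follows from (1). For necessity, suppose that $N\le c\rho^\tau$ along a sequence $\rho\to\infty$, for some constant $c$. Put $a=\rho\gamma_{ij}/S$ and $b=\rho J_{ij}/S$. Every user's loss is nonnegative, so

$$R^0-R\ge\log(1+a)-\log\Big(1+\frac a{1+b}\Big)=\log\Big(1+\frac{ab}{1+a+b}\Big).$$

The right side is increasing in both $a$ and $b$. Along the sequence, once $\rho\ge1$, we have $a\ge\gamma_{ij}/S$ and $b\ge Z/(Sc^{1/\tau})$. So there is a fixed $\delta>0$ such that $\min(a,b)\ge\delta$ with probability at least $1/2$. Hence $R^0-R$ does not tend to zero in probability. $\blacksquare$

The hypothesis $N=\omega(\rho^\tau)$ of [1] is therefore exactly the condition for vanishing rate loss. For full degrees of freedom, the weaker condition $N\ge\rho^{\tau-o(1)}$ is necessary and sufficient.
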